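\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title{On localizations of nilpotent Postnikov pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Dror Farjoun asked whether homotopy localizations preserve nilpotent spaces with finitely many non-trivial homotopy groups. We show that the classifying space of a certain group of order $3^{11}$ has a localization which is nilpotent and has infinitely many non-trivial homotopy groups. The same group has a finite non-solvable localization in the category of groups.
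\end{abstract}

\maketitle

\section{Introduction}

To every map $f$ of spaces, A. K. Bousfield and E. Dror Farjoun attach an idempotent functor $L_f$; see \cite{F}. Postnikov sections, homology localizations and the plus construction all arise in this way. A map $f\colon X\to Y$ is called a {\it localization} if
$$
f^*\colon \map(Y,Y)\longrightarrow \map(X,Y)
$$
is a weak equivalence. In that case $L_fX\simeq Y$. Similarly, a homomorphism of groups $S\to H$ is a localization if it induces a bijection $\Hom(H,H)\to\Hom(S,H)$.

A basic problem of the subject is to decide which properties survive all localizations. One instance, which goes back to Dror Farjoun (see \cite{F}, \cite{CFFS}), concerns {\it Postnikov pieces}, that is, spaces with finitely many non-trivial homotopy groups: is every localization of a nilpotent Postnikov piece again a nilpotent Postnikov piece? There was good evidence for this. For abelian $A$, any localization of $K(A,n)$ has at most two non-trivial homotopy groups \cite[Chapter 4]{F}. The answer is positive for nullifications \cite{B}, and so is the answer to the dual question on cellular approximations \cite{CFFS}. For groups there are positive results in low nilpotency class \cite{Li}, \cite{A} and for right exact localizations \cite{AIP}.

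Recently S. O. Ivanov and G. Kadantsev \cite{IK} found a non-nilpotent localization of a finite $p$-group. Passing to classifying spaces, one sees that nilpotency can be lost. However, a space obtained in this way is still aspherical. As far as we know, it has remained open whether a localization of a nilpotent Postnikov piece is a Postnikov piece. Our main result shows that this fails for the classifying space of a finite $p$-group, even when the localization is nilpotent.

\begin{thm}\label{main}
There exist a group $S$ of order $3^{11}$ and a localization $BS\to Y$ with the following properties.
\begin{enumerate}
\item All homotopy groups of $Y$ are finite $3$-groups. In particular, $Y$ is nilpotent.
\item $\pi_1(Y)=S/\gamma_3(S)$.
\item $\pi_3(Y)\neq0$, and $\pi_n(Y)\ne 0$ for infinitely many $n$.
\end{enumerate}
\end{thm}

\noindent Here $\gamma_3(S)=[[S,S],S]$. The space $Y$ is the $3$-completed classifying space of an explicit finite group. It is not even a polyGEM; see Remark \ref{polygem}.

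We produce the higher homotopy of $Y$ by the method of Farjoun and Mikhailov \cite{FM}. They let a group of order two act by $-1$ on a rational vector space. The action removes the first homology and keeps the even exterior powers. So the classifying space of the semidirect product becomes simply connected after completion, and Whitehead's quadratic functor detects its $\pi_3$. They deduce that a localization of a {\it virtually} nilpotent $K(G,1)$ need not be aspherical. We use the same mechanism at the prime $3$, with the quaternion group acting on $\FF_3^2$. That $p$-completed classifying spaces of finite groups tend to have infinitely many homotopy groups is a result of R. Levi \cite{Le}.

The difficulty is that a $3$-group contains no element acting by $-1$, so the localization itself has to supply the action. We arrange this by placing a Heisenberg group inside $S$ in such a way that every endomorphism of $S$ either kills it or is injective on it. The same construction gives a {\it finite} non-solvable localization of the group $S$ (Theorem \ref{finite}). Neither proof uses \cite{IK}. The fundamental group is essential to our argument, which says nothing about simply connected Postnikov pieces.

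\section{Preliminaries}

\subsection{Whitehead's sequence}
For a simply connected space $W$ there is an exact sequence \cite{Wh}
\begin{equation}\label{wh}
H_4(W)\longrightarrow \Gamma^2(H_2(W))\longrightarrow \pi_3(W)\longrightarrow H_3(W)\longrightarrow 0,
\end{equation}
where $\Gamma^2$ is the universal quadratic functor. We need only the value $\Gamma^2(\ZZ/3)=\ZZ/3$.

\subsection{Completions}\label{completions}
Let $H$ be a finite group and let $O^p(H)$ be the subgroup generated by its elements of order prime to $p$. The following facts on the Bousfield--Kan completion $BH^\wedge_p$ are standard; see \cite[II.5, VII.4--5]{BK} and \cite[III.1]{AKO}.

The map $BH\to BH^\wedge_p$ is a mod $p$ homology equivalence, and the functor $\map(-,BH^\wedge_p)$ takes mod $p$ homology equivalences to weak equivalences. The homotopy groups of $BH^\wedge_p$ are finite $p$-groups, and its reduced integral homology is the $p$-primary part of that of $H$. Its fundamental group is $H/O^p(H)$ and its universal cover is $BO^p(H)^\wedge_p$. Finally, completion preserves the fibre sequence of a central extension of finite groups.

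\subsection{Mapping spaces}
For any group $P$, the space $\map(BP,BH)$ is the homotopy orbit space of the set $\Hom(P,H)$ under conjugation by $H$. Thus the component of $\rho\colon P\to H$ is $BC_H(\rho P)$, where $C_H$ denotes the centralizer. The next theorem comes from the work of Dwyer--Zabrodsky \cite{DZ} and Mislin \cite{Ms}; see \cite[Proposition 2.1]{BLO}.

\begin{thm}\label{dz}
Let $P$ be a finite $p$-group and $H$ a finite group. Then
$$
\map(BP,BH)\longrightarrow\map(BP,BH^\wedge_p)
$$
is a bijection on components, and for every $\rho\colon P\to H$ it induces an equivalence $BC_H(\rho P)^\wedge_p\simeq \map(BP,BH^\wedge_p)_\rho$.
\end{thm}

We use it to reduce our task to group theory. Let $H=T\rtimes Q$, where $T$ is a finite $p$-group and $Q$ is finite of order prime to $p$. Put $J=[T,Q]$ and $\bar S=T/J=H/JQ$. Let $S$ be a finite $p$-group and $\eta\colon S\to T$ a homomorphism such that the composite $S\to\bar S$ is onto. Denote the kernel of this composite by $N$.

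\begin{prop}\label{criterion}
Assume the following.
\begin{enumerate}
\item[(i)] If $\rho\colon T\to H$ satisfies $\rho(J)\neq1$ and its conjugacy class is fixed by the action of $Q$ on $T$, then $C_H(\rho T)$ is a $p$-group.
\item[(ii)] The rule $\varphi\mapsto\varphi\eta$ defines a bijection
$$
\{\varphi\colon H\to H\mid \varphi(J)\ne1\}\longrightarrow\{\psi\colon S\to H\mid\psi(N)\neq1\}.
$$
\end{enumerate}
Then the map $BS\to BH^\wedge_p$ induced by $\eta$ is a localization.
\end{prop}

\begin{proof}
Put $Y=BH^\wedge_p$. Since $\map(Y,Y)\simeq\map(BH,Y)$, we have to show that the restriction
$$
r\colon \map(BH,Y)\longrightarrow\map(BS,Y)
$$
is an equivalence. Its source is the space of homotopy fixed points $\map(BT,Y)^{hQ}$, to which only the $Q$-invariant components contribute. Let $M_0\subset\map(BT,Y)$ be the union of the components of those $\rho$ that kill $J$, and let $M_1$ be the union of the remaining invariant components. Let $M_0'\subset\map(BS,Y)$ be the union of the components of those $\psi$ that kill $N$, and let $M'_1$ be its complement. Then
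$$
\map(BH,Y)\simeq M_0^{hQ}\sqcup M_1^{hQ},\qquad \map(BS,Y)=M_0'\sqcup M_1'.
$$

Precomposing a homomorphism with a surjection does not change its image. Hence, by Theorem \ref{dz}, the surjections $T\to\bar S$ and $S\to \bar S$ induce equivalences from $\map(B\bar S,Y)$ to $M_0$ and to $M_0'$. The first one is equivariant, with $Q$ acting trivially on its source. As $BQ$ is mod $p$ acyclic,
$$
M_0^{hQ}\simeq\map(B\bar S\times BQ,Y)\simeq\map(B\bar S,Y),
$$
and this equivalence is induced by $H\to\bar S$. Therefore $r$ restricts to an equivalence $M_0^{hQ}\to M_0'$.

By (i) and Theorem \ref{dz}, the equivariant map $\map(BT,BH)\to\map(BT,Y)$ is an equivalence over $M_1$. So $M_1^{hQ}$ is equivalent to the corresponding part of $\map(BT,BH)^{hQ}\simeq\map(BH,BH)$. This part is the homotopy orbit space of the first set in (ii).

Now let $\psi=\varphi\eta$ belong to the second set in (ii). The bijection in (ii) commutes with conjugation by $H$, so
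$$
C_H(\psi S)=C_H(\varphi H)\subseteq C_H(\varphi T).
$$
The last group is a $p$-group by (i). By Theorem \ref{dz}, $M_1'$ is therefore the homotopy orbit space of the second set. Thus (ii) shows that $r$ restricts to an equivalence $M_1^{hQ}\to M_1'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with a small group which is responsible for the higher homotopy. Let $V=\FF_3^2$, with the determinant form $\omega$, and let $Q\subset SL_2(\FF_3)$ be the quaternion group of order $8$. It is normal in $GL_2(\FF_3)$, it acts irreducibly on $V$, and each of its non-trivial subgroups contains $-1$. The next lemma is the mod $3$ form of the computation in \cite[Section 3]{FM}.

\begin{lemma}\label{small}
The space $W=B(V\rtimes Q)^\wedge_3$ is simply connected and $\pi_3(W)\neq0$.
\end{lemma}

\begin{proof}
Since $V=[V,-1]$, the group $V\rtimes Q$ is generated by $2$-elements. So $W$ is simply connected, and $H_n(W)=H_n(V)_Q$ for $n>0$. In degree two we get $\Lambda^2V=\ZZ/3$. By the K\"unneth formula, $H_4(V)$ is the sum of two copies of $H_1(\ZZ/3)\otimes H_3(\ZZ/3)$. Inversion acts by $-1$ on $H_1(\ZZ/3)$ and trivially on $H_3(\ZZ/3)$. Hence $H_4(W)=0$, and \eqref{wh} embeds $\Gamma^2(\ZZ/3)=\ZZ/3$ in $\pi_3(W)$.
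\end{proof}

\subsection{The group $S$}
Let $E$ be the Heisenberg group $V\times\FF_3$, with product
$$
(v,c)(w,d)=(v+w,\ c+d+\omega(v,w)).
$$
It has exponent $3$ and centre $Z=0\times\FF_3$. The commutator of $(v,c)$ and $(w,d)$ is $(0,2\omega(v,w))$. The group $GL_2(\FF_3)$ acts on $E$ by $A(v,c)=(Av,\det(A)c)$. In particular $Q$ fixes $Z$, and $E=[E,-1]$.

Let $J=E^3$, with factors indexed by $\ZZ/3$ and with the diagonal action of $Q$. Write $\Delta E\subset J$ for the diagonal, and $z\in\Delta E$ for the diagonal copy of $(0,1)$. Let $t$ be an element of order $27$ which acts on $J$ by shifting the factors cyclically. The element $zt^{-9}$ is central of order $3$ in $J\rtimes\langle t\rangle$ and is fixed by $Q$. Define
$$
S=(J\rtimes\langle t\rangle)/\langle zt^{-9}\rangle,\qquad G=S\rtimes Q,
$$
where $Q$ commutes with $t$. Then $J\subset S$, $S/J=\ZZ/9$ and $|S|=3^{11}$.

Let $\chi\colon S\to\ZZ/3$ be given by $\chi(J)=0$ and $\chi(t)=1$. Its kernel $S_0=J\langle t^3\rangle$ has nilpotency class two. The centre of $S_0$ is $C=Z^3\langle t^3\rangle$, and $S_0/C=V^3$. The group $S$ acts on $C$ through $\chi$, and $Q$ acts on $C$ trivially.

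\begin{lemma}\label{basic}
For all $g\in S$ we have $g^9=z^{\chi(g)}$. Moreover $\gamma_3(S)=\Delta E\cdot Z^3$, and this subgroup is the normal closure of $\Delta E$ in $J$.
\end{lemma}

\begin{proof}
If $g\in Jt^i$, then $g^3=xt^{3i}$ with $x\in J$. Since $t^3$ is central and $x^3=1$, we get $g^9=t^{9i}=z^i$.

Take non-commuting elements $x,y$ of one factor of $J$. Both $[[x,t],y]$ and the commutator of $y$ with the diagonal copy of $x$ generate the centre of that factor. So $Z^3$ lies in $\gamma_3(S)$ and in the normal closure of $\Delta E$ in $J$. It remains to note that the third lower central term of $S/Z^3=V^3\rtimes\ZZ/9$ is $(t-1)^2V^3=(1+t+t^2)V^3$, which is the diagonal.
\end{proof}

From now on $N=\gamma_3(S)$ and $\bar S=S/N$. We write $\bar g$ for the image of $g\in S$ in $\bar S$. For $A\in GL_2(\FF_3)$ with determinant $\varepsilon=\pm1$, the formulas
\begin{equation}\label{sigma}
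(x_i)_i\mapsto(Ax_{\varepsilon i})_i,\qquad t\mapsto t^\varepsilon
\end{equation}
define an automorphism $\sigma_A$ of $S$. It extends to $G$ by $q\mapsto AqA^{-1}$ for $q\in Q$. Call an automorphism of $S$ {\it standard} if it is a product of inner automorphisms and automorphisms $\sigma_A$.

\begin{lemma}\label{endo}
Let $\psi$ be an endomorphism of $S$ with $\psi(N)\neq1$. Then there are a standard automorphism $\sigma$ and a $1$-cocycle $\delta\colon\bar S\to C$ such that
$$
\psi(g)=\sigma\bigl(\delta(\bar g)\,g\bigr)\qquad\text{for all } g\in S.
$$
\end{lemma}

\begin{proof}
We compose $\psi$ with standard automorphisms until it has the form $g\mapsto\delta(\bar g)g$.

As $S_0$ has class two and $\psi(N)\ne1$, the image of $\psi$ is not contained in $S_0$. That is, $\chi\psi\neq0$. By Lemma \ref{basic},
$$
\psi(z)^{\chi(g)}=\psi(g)^9=z^{\chi\psi(g)}\qquad\text{for all }g\in S.
$$
Hence $\chi\psi$ vanishes on $S_0$. So $\chi\psi=\varepsilon\chi$ with $\varepsilon=\pm1$, and $\psi(z)=z^\varepsilon$. After composing with some $\sigma_A$ we may assume that $\varepsilon=1$.

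Now $\psi$ induces a linear map from $V^3=J/Z^3$ to $V^3=S_0/C$ which commutes with the shift. It has the form
$$
(v_i)_i\longmapsto\Bigl(\sum_jA_{i-j}v_j\Bigr)_i
$$
for some endomorphisms $A_0,A_1,A_2$ of $V$. Commutators in $S_0$ are computed coordinatewise by $2\omega$. Thus the equality $\psi(z)=z$ and the commutation of different factors of $J$ give
$$
\det A_0+\det A_1+\det A_2=1,\qquad \omega(A_kV,A_lV)=0\quad(k\neq l).
$$
By the first equation some $A_k$ is invertible. By the second the other two vanish, and so $\det A_k=1$. After composing with $\sigma_{A_k^{-1}}$ and with conjugation by a power of $t$, we may assume that $\psi$ induces the identity of $V^3$.

Write $\psi(t)=xt$ with $x\in S_0$. The element $\psi(t)^3\in S_0$ commutes with $\psi(J)$, and $\psi(J)C=S_0$. Hence $\psi(t)^3\in C$. This means that the image of $x$ in $V^3$ is killed by $1+t+t^2$, so it lies in $(1-t)V^3$. After conjugating by an element of $J$ we may assume that $x\in C$.

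At this point $\psi(g)\equiv g$ modulo $C$ for all $g$, so $\delta(g)=\psi(g)g^{-1}$ is a $1$-cocycle $S\to C$. Its restriction to $S_0$ is a homomorphism which commutes with the action of $t$. In particular it kills $Z^3=[J,J]$. The elements of $C$ of order dividing $3$ form the subgroup $Z^3$, and those among them fixed by $t$ form $\langle z\rangle$. Therefore $\delta$ restricts to a homomorphism $\Delta E\to\langle z\rangle$. Every such homomorphism is the commutator with an element of $\Delta E$. Since $\Delta E$ is central in $S$ modulo $C$, conjugating by this element or its inverse keeps $\psi(g)\equiv g$ modulo $C$ and makes $\delta(\Delta E)=1$. Now $\delta$ vanishes on $N=\Delta E\cdot Z^3$, and so it factors through $\bar S$.
\end{proof}

\subsection{Proof of the main theorem}
Both $G$ and $\bar S$ map onto $G/JQ=S/J=\ZZ/9$. Let
$$
H=G\times_{\ZZ/9}\bar S,\qquad \eta\colon S\to H,\quad \eta(g)=(g,\bar g),\qquad Y=BH^\wedge_3 .
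$$
We identify $K=J\rtimes Q$ with the kernel $K\times1$ of the projection $H\to\bar S$. Since $J=[J,-1]$, the group $K$ is generated by $2$-elements, and so $K=O^3(G)=O^3(H)$. We have $H=K\cdot\eta(S)$. Also $H=T\rtimes Q$, where $T=S\times_{\ZZ/9}\bar S$ is a $3$-group with $[T,Q]=J$ and $T/J=\bar S$. We are thus in the situation of Proposition \ref{criterion}, and we check its two conditions.

{\it Condition} (i). If the class of $\rho$ is fixed by $Q$, then $Q$ acts on $\rho T$ by automorphisms induced from the normalizer $N_H(\rho T)$. If $\rho(J)\neq1$, then $-1$ acts non-trivially, because $J=[J,-1]$. So the action is faithful, and $8$ divides the order of $N_H(\rho T)/C_H(\rho T)$. As $|H|=8|T|$, the centralizer is a $3$-group.

{\it Condition} (ii): {\it the map is well defined.} Suppose that an endomorphism $\varphi$ of $H$ kills $\eta(N)=N\times1$. We must show that it kills $J$. We have $\varphi(K)\subseteq K$ and hence $\varphi(J)\subseteq J$. The group $\varphi(J)$ is abelian, since $[J,J]\subset N$. If $\varphi$ is not injective on $Q$, it kills $-1$ and therefore $J$. Otherwise $\varphi(Q)$ is conjugate to $Q$ in $K$. The projection of $\varphi(J)$ to each factor $E$ is then an abelian $\varphi(Q)$-invariant subgroup. Its image in $V$ is a proper invariant subspace, hence zero. So $\varphi(J)$ lies in $Z^3$, which is central in $K$, and $\varphi(J)=[\varphi(J),\varphi(Q)]=1$.

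{\it Surjectivity.} Let $\psi=(\psi_1,\psi_2)\colon S\to H\subset G\times\bar S$ satisfy $\psi(N)\neq1$. As $\bar S$ has class at most two, $\psi_2$ factors through an endomorphism $\bar\psi_2$ of $\bar S$. Hence $\psi_1(N)\neq1$. The image of $\psi_1$ lies in the normal Sylow subgroup $S$ of $G$, so Lemma \ref{endo} applies to $\psi_1$. Extend $\sigma$ to $G$ and put
\begin{equation}\label{extension}
\varphi(g,s)=\bigl(\sigma(\delta(s)\,g),\ \bar\psi_2(s)\bigr),\qquad (g,s)\in H.
\end{equation}
Since $g$ and $s$ act in the same way on $C$, this is a homomorphism $H\to G\times\bar S$. Clearly $\varphi\eta=\psi$. The two resulting homomorphisms $H\to\ZZ/9$ agree on $\eta(S)$ and kill $K$. So they coincide, and $\varphi$ takes values in $H$. It is non-trivial on $J$ because $\eta(N)\subset J$.

{\it Injectivity.} The commutators $[\eta(x),q]$ with $x\in J$ and $q\in Q$ generate $J\times1$. So $H$ is generated by $\eta(S)$ and $Q$, and it suffices to show that $\psi=\varphi\eta$ determines $\varphi(q)$ for $q\in Q$. This is a $2$-element of $K$ whose action on $\psi(\Delta E)$ is determined by $\psi$. By Lemma \ref{endo}, $\psi(\Delta E)=\sigma(\Delta E)\times1$, and $\sigma$ preserves $K$ and $Z^3$. The centralizer of $\Delta E$ in $K$ is $Z^3$, because $Q$ acts faithfully on $V$. Hence two possible values of $\varphi(q)$ differ by a central $3$-element of $K$. Being $2$-elements, they are equal.

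\medskip
By Proposition \ref{criterion}, $BS\to Y$ is a localization. Properties (1) and (2) follow from Section \ref{completions}, as $H/O^3(H)=\bar S$.

The universal cover of $Y$ is $BK^\wedge_3$. The central subgroup $Z^3\subset K$ gives a fibre sequence
$$
BZ^3\longrightarrow BK^\wedge_3\longrightarrow B(V^3\rtimes Q)^\wedge_3 .
$$
So $Y$ and $B(V^3\rtimes Q)^\wedge_3$ have the same homotopy groups in degrees at least three. The group $V\rtimes Q$ is a retract of $V^3\rtimes Q$, and Lemma \ref{small} gives $\pi_3(Y)\neq0$.

Finally, Theorem \ref{dz} for the trivial homomorphism shows that the component of the constant map in $\map_*(B\ZZ/3,Y)$ is contractible. Suppose that $Y$ had a last non-trivial homotopy group $\pi_n(Y)$. Then $n\geq3$, and the base point component of $\Omega^{n-1}Y$ would be $K(\pi_n(Y),1)$. This would give
$$
0=\pi_{n-1}\map_*(B\ZZ/3,Y)=\Hom(\ZZ/3,\pi_n(Y)),
$$
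which is impossible for a non-trivial finite $3$-group. Theorem \ref{main} is proved. \qed

\begin{remark}\label{polygem}
The question is also asked for {\it polyGEMs}. These are the spaces obtained from products, possibly infinite, of abelian Eilenberg--Mac Lane spaces by finitely many extensions by fibrations and retracts. The space $Y$ is not one of them.

Call a connected space $X$ negligible if $\map_*(X,Y)$ is contractible. This property passes to retracts and pointed homotopy colimits. By Zabrodsky's lemma \cite[\S9]{Mi}, if the fibre of a fibration is negligible, then the total space is negligible exactly when the base is. We saw that $\Sigma B\ZZ/3$ is negligible. The bar filtration, with quotients $\Sigma^k(B\ZZ/3)^{\wedge k}$, shows that $K(\ZZ/3,2)$ is negligible. Hence so is $K(A,j)$ for every $3$-primary torsion group $A$ and $j\geq2$. It is also negligible when $A$ is a $\ZZ[1/3]$-module, being mod $3$ acyclic. For any abelian $A$, the kernel and cokernel of $A\to A[1/3]$ are $3$-primary torsion, so $K(A,j)$ is negligible for $j\geq3$.

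It follows by induction that the $3$-connected cover $X\langle3\rangle$ of a polyGEM is negligible. Indeed, for a product of Eilenberg--Mac Lane spaces this cover is a homotopy colimit of finite products. For a fibration $F\to X\to X'$, the fibre of $X\langle3\rangle\to X'\langle3\rangle$ is an extension of some $K(A,3)$ by $F\langle3\rangle$. On the other hand, the map $Y\langle3\rangle\to Y$ is essential by Theorem \ref{main}.
\end{remark}

\section{Finite localizations of finite $p$-groups}

The homomorphism $\eta\colon S\to H$ is not a localization of groups, since the trivial homomorphism has the non-trivial extension $H\to Q\subset H$. Completion at $3$ is what removes this ambiguity. We can also remove it within group theory, by using a perfect group in place of $E\rtimes Q$.

\begin{thm}\label{finite}
The group $S$ has a localization $S\to H'$ in which $H'$ is finite and not solvable.
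\end{thm}

\begin{proof}
Let $L=SL_3(\FF_7)$. Identify $E$ with the subgroup generated by $\operatorname{diag}(1,2,4)$ and a cyclic permutation matrix. It is a Sylow $3$-subgroup, since $|L|=7^3\cdot48\cdot342$. The group $L$ is perfect, its centre is $Z$, and $L/Z$ is simple. Its automorphisms are the conjugations by $GL_3(\FF_7)$, possibly composed with the inverse transpose \cite{D}.

Every automorphism of $E$ extends uniquely to an automorphism of $L$. An extension exists because the only faithful three-dimensional representations of $E$ over $\FF_7$ are the given one and its dual. For uniqueness, an automorphism of $L$ that fixes $E$ pointwise fixes $Z$, so it is a conjugation. The conjugating matrix is scalar, as $E$ is absolutely irreducible.

Put
$$
G'=(L^3\rtimes\langle t\rangle)/\langle zt^{-9}\rangle,\qquad H'=G'\times_{\ZZ/9}\bar S,\qquad\eta'(g)=(g,\bar g).
$$
Then $S$ is a Sylow $3$-subgroup of $G'$, the subgroup $L^3$ centralizes $C$, and $H'/L^3=\bar S$. By \eqref{sigma} and the previous paragraph, standard automorphisms of $S$ extend to $G'$. We show that every $\psi=(\psi_1,\psi_2)\colon S\to H'$ extends uniquely along $\eta'$.

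If $\psi(N)=1$, then $\psi$ extends through $H'\to\bar S$. Any extension kills $\Delta E$, and hence its normal closure $L^3$. So the extension is unique.

Let $\psi(N)\neq1$. After a conjugation in $H'$ we may assume that $\psi_1(S)\subseteq S$. As before, Lemma \ref{endo} and formula \eqref{extension} give an extension. It takes values in $H'$ because $L^3$ is perfect.

To prove uniqueness, consider the subgroup $R\subseteq H'$ generated by $\eta'(S)$ and the diagonal $\Delta L\subset L^3$. The conjugates of a factor $E$ of $J$ under $\Delta L$ generate the corresponding factor $L$, so $R$ projects onto $G'$. The last term of the derived series of $R$ lies in $L^3\times1$ and projects onto $L^3$. Hence $R=H'$, and an extension of $\psi$ is determined by its restriction to $\Delta L$. This restriction takes values in $L^3$, since $L$ is perfect, and so it is a triple of endomorphisms of $L$. By Lemma \ref{endo}, $\psi(z)=z^{\pm1}$. Each of the three endomorphisms is therefore injective on $Z$, and hence is an automorphism of $L$. Its restriction to $E$ is prescribed by $\psi$, so it is unique.
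\end{proof}

\end{document}
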